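\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\title[Graph Riesz transforms without an obstacle problem]
{Endpoint estimates for graph Riesz transforms without an obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's weak type $(1,1)$ estimates for the edge
and vertex Riesz transforms of a normalized graph Laplacian. The proof
applies to complex-valued inputs. It gives the constant $2$ for the edge
transform and $2\sqrt{H_1}\le H_1+1$ for the vertex transform, where
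$H_1=\sup_x m(B(x,1))/m(x)$. We solve no obstacle problem and do not
regularize the transform. Instead, we choose a function of least $\ell^2$
norm among those that control a given level set, and compare it with one
explicit competitor.
\end{abstract}

\maketitle

\section{Introduction}

The Riesz transform $\nabla\Delta^{-1/2}$ is bounded on $L^2$ by the
energy identity, so a weak type $(1,1)$ estimate settles the whole range
$1<p\le2$. Such estimates were obtained from volume doubling and
heat-kernel bounds by Coulhon--Duong \cite{CD} on manifolds and by Russ
\cite{Russ} on graphs; see also \cite{CCFR}. A graph has two natural
gradients, one on edges and one on vertices. Chen--Coulhon--Hua \cite{CCH}
showed that, without a local condition on the weights, the vertex
transform can be unbounded for $1<p<2$.

Ouyang--Spector--Stockdale \cite{OSS} found a way to dispense with kernel
estimates. On $\mathbb R^n$, they solve an obstacle problem to write
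$f=g+\Delta^{1/2}w$, where $g$ is bounded and $w$ vanishes off a small set.
Chen--Jiang--Li--Li \cite{CJLL} carried this over to complete manifolds by
working with $\Delta^{1/2}+\kappa I$ and letting $\kappa\downarrow0$. Wang
\cite{Wang} then proved the estimates on graphs that concern us here. That
proof solves the shifted obstacle problem for $f^+$ and for $f^-$ by a
fixed-point argument, estimates the shifted transforms, and removes the
shift by the spectral theorem.

Later work has made the method more general. Ouhabaz \cite{Ouhabaz} and
Ba\~nuelos--Hormozi--Volberg \cite{BHV} give abstract criteria that allow
complex-valued inputs, and \cite{BHV} traces the decomposition to
Br\'ezis--Strauss \cite{BS}. The proof in \cite{BHV} again solves a shifted
nonlinear equation and then removes the shift. Guti\'errez--Manfredi
\cite{GM} solve an unshifted obstacle problem in Gauss space, using its
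spectral gap and finite measure.

In this paper we prove Wang's theorems without constructing such a
decomposition. Given a level set of the transform, we consider a class of
functions, each of which yields a bound for the measure of that set. We
take a member $u$ of least $\ell^2$ norm and truncate it at height $1$,
writing $u=g+h$. The function
\[
 g+Qh,\qquad Q=I-\Delta^{1/2},
\]
belongs to the same class, and its norm is smaller unless
$\Delta^{1/2}h=0$. So $u$ has the same Riesz transform as the bounded
function $g$, and the $\ell^2$ estimate finishes the proof. There is no
equation to solve, no potential $w$, no shifted operator to invert, no
limit of operators, and no separation of signs. The only existence
statement needed is that a least norm is attained.

Several ingredients are borrowed. The idea of combining the locality of
the gradient with the $L^2$ bound and the Markov property of
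$\Delta^{1/2}$ is from \cite{OSS}. The series for $Q$, and the counting and
extension arguments of Section~\ref{sec:proofs}, are as in \cite{Wang}. The
map $g+h\mapsto g+Qh$ is a complex-valued form of one toppling step of the
divisible sandpile, whose link with obstacle problems is studied by
Levine--Peres \cite{LP}; a similar step occurs in the filling scheme of
Chacon--Ornstein \cite{CO}. A nonnegative majorant accompanies the complex
function here, as it does in \cite{BHV}. Finally, we state the theorems for
complex inputs and with $2\sqrt{H_1}$ in place of Wang's $H_1+1$, since
this costs nothing. These refinements also follow from the argument of
\cite[Theorem~3.4(ii)]{BHV}. Our contribution is the least-norm proof,
which uses no result from these papers.

\section{Setting and main results}\label{sec:setting}

\subsection{The normalized Laplacian}
Let $(V,E)$ be a simple undirected graph that is infinite, connected and
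locally finite; in particular, it is countable. Each edge $\{x,y\}$ has a
weight $\mu_{xy}=\mu_{yx}>0$. Put
\[
 m(x)=\sum_{y\sim x}\mu_{xy},\qquad
 Pf(x)=\frac1{m(x)}\sum_{y\sim x}\mu_{xy}f(y),\qquad \Delta=I-P.
\]
We write $\ell^p$ for the complex space $\ell^p(V,m)$. By Jensen's
inequality and the symmetry of $\mu$,
\[
 \norm{Pf}_p^p\le\sum_x\sum_{y\sim x}\mu_{xy}|f(y)|^p=\norm f_p^p
 \qquad(1\le p<\infty).
\]
Symmetry also makes $P$ self-adjoint on $\ell^2$, so $0\le\Delta\le2I$.

\subsection{The two gradients and their Riesz transforms}
Orient each edge once, and give $e=(x,y)$ the measure $\mu_E(e)=\mu_{xy}$.
For $x\in V$, let $\cH_x$ be the finite-dimensional space of functions on
the neighbors of $x$, with
$|\xi|^2=m(x)^{-1}\sum_{y\sim x}\mu_{xy}|\xi(y)|^2$. The two gradients are
\[
 D_Ef(e)=f(x)-f(y),\qquad
 D_Vf(x)=\left(\frac{f(x)-f(y)}{\sqrt2}\right)_{y\sim x}\in\cH_x.
\]
Norms of functions on $E$ are taken with respect to $\mu_E$, and norms of
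sections of $\cH=(\cH_x)$ with respect to $m$. For either gradient $D$ and
$f\in\ell^2$, expanding the square gives
\[
 \norm{Df}_2^2=\frac12\sum_x\sum_{y\sim x}\mu_{xy}|f(x)-f(y)|^2
 =\langle\Delta f,f\rangle=\norm{\Delta^{1/2}f}_2^2.
\]
Thus $\Delta^{1/2}f\mapsto Df$ is an isometry on the range of
$\Delta^{1/2}$. Extend it by continuity to the closure of that range, and
by zero on the orthogonal complement. This defines the Riesz transform
$\cR=D\Delta^{-1/2}$ on $\ell^2$, and
\begin{equation}\label{eq:R}
 \cR\Delta^{1/2}=D,\qquad \cR=0\ \text{ on }\ker\Delta^{1/2},\qquad
 \norm{\cR f}_2\le\norm f_2.
\end{equation}
The construction commutes with complex conjugation, so real inputs have
real transforms. We write $\cR_E$ and $\cR_V$ for the two cases.

\subsection{Endpoint estimates}
On a weighted set $(Z,\nu)$, the space $\ell^{1,\infty}$ is defined by the
quasi-norm $\sup_{\lambda>0}\lambda\,\nu\{|\cdot|>\lambda\}$. Let $B(x,1)$
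consist of $x$ and its neighbors, and set
\[
 H_1=\sup_{x\in V}\frac{m(B(x,1))}{m(x)}.
\]
Since $2\sqrt{H_1}\le H_1+1$, the following statements contain both main
theorems of \cite{Wang}.

\begin{theorem}[Edge transform]\label{thm:edge}
If $f\in\ell^1\cap\ell^2$ and $\lambda>0$, then
\[
 \mu_E\{|\cR_Ef|>\lambda\}\le\frac2\lambda\norm f_1.
\]
There is exactly one bounded linear extension
$\cR_E:\ell^1\to\ell^{1,\infty}(E,\mu_E)$, and it obeys the same
inequality. For $1<p\le2$, the map $\cR_E:\ell^p\to\ell^p(E,\mu_E)$ is
bounded by a constant that depends only on $p$.
\end{theorem}

\begin{theorem}[Vertex transform]\label{thm:vertex}
Assume $H_1<\infty$. If $f\in\ell^1\cap\ell^2$ and $\lambda>0$, then
\[
 m\{|\cR_Vf|>\lambda\}\le\frac{2\sqrt{H_1}}\lambda\norm f_1.
\]
There is exactly one bounded linear extension
$\cR_V:\ell^1\to\ell^{1,\infty}(V,m;\cH)$, and it obeys the same
inequality. For $1<p\le2$, the map $\cR_V:\ell^p\to\ell^p(V,m;\cH)$ is
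bounded by a constant that depends only on $p$ and $H_1$.
\end{theorem}

\section{A least-norm argument}\label{sec:least}

\begin{lemma}[Two contraction properties]\label{lem:Q}
Let $Q=I-\Delta^{1/2}$ and $h\in\ell^1\cap\ell^2$. Then
$\norm{Qh}_1\le\norm h_1$. Moreover, $\norm{Qh}_2<\norm h_2$ unless
$\Delta^{1/2}h=0$.
\end{lemma}

\begin{proof}
The binomial series $1-\sqrt{1-t}=\sum_{k\ge1}c_kt^k$ has positive
coefficients, and letting $t\uparrow1$ shows that $\sum_kc_k=1$. It
therefore converges uniformly on $[-1,1]$, so $Qh=\sum_kc_kP^kh$ in
$\ell^2$ and hence pointwise. As $P$ contracts $\ell^1$, the first claim
follows. For the second, $0\le\Delta\le2I$ gives
$2\Delta^{1/2}\ge\sqrt2\,\Delta$, and so
\[
 \norm h_2^2-\norm{Qh}_2^2=\langle(2\Delta^{1/2}-\Delta)h,h\rangle
 \ge(\sqrt2-1)\norm{\Delta^{1/2}h}_2^2.\qedhere
\]
\end{proof}

We treat the two gradients together. For $D=D_E$, let $(Z,\nu)=(E,\mu_E)$
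and let $S_z$ be the set of endpoints of the edge $z$. For $D=D_V$, let
$(Z,\nu)=(V,m)$ and $S_z=B(z,1)$. In both cases $S_z$ is finite, and
$Dh(z)=0$ whenever $h$ vanishes on $S_z$. For $a:V\to[0,\infty)$, put
\[
 Na(z)=\sum_{x\in S_z}a(x)\qquad(z\in Z).
\]

\begin{proposition}[Weak-type bound]\label{prop:weak}
Let $0<H<\infty$, and suppose that $\norm{Na}_1\le H\norm a_1$ for all
$a\ge0$. Then, for $f\in\ell^1\cap\ell^2$ and $\lambda>0$,
\[
 \lambda\,\nu\{|\cR f|>\lambda\}\le2\sqrt H\,\norm f_1.
\]
\end{proposition}

\begin{proof}
By homogeneity we may take $\lambda=H^{-1/2}$. With
$F=\{|\cR f|>\lambda\}$, we must show that $\nu(F)\le2H\norm f_1$. Call a
pair $(u,a)$, where $u\in\ell^2$ and $a:V\to[0,\infty)$,
\emph{admissible} if
\begin{equation}\label{eq:adm}
 |u|\le a,\qquad \norm a_1\le\norm f_1,\qquad
 H|\cR u|^2+Na\ge1\ \text{ on }F.
\end{equation}
For example, $(f,|f|)$ is admissible. Summing the last inequality over $F$
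gives
\[
 \nu(F)\le H\norm{\cR u}_2^2+H\norm f_1.
\]
So it suffices to find an admissible pair with
$\norm{\cR u}_2^2\le\norm f_1$.

\smallskip
\emph{Step 1: some admissible pair minimizes $\norm u_2$.}
Take a minimizing sequence $(u_n,a_n)$. The $u_n$ are bounded in $\ell^2$
and $0\le a_n(x)\le\norm f_1/m(x)$, so along a subsequence $u_n\to u$
weakly in $\ell^2$ and $a_n\to a$ pointwise. Since $\cR$ is bounded, the
fibers are finite-dimensional and the sets $S_z$ are finite, we have
$u_n\to u$, $\cR u_n\to\cR u$ and $Na_n\to Na$ pointwise. By Fatou's lemma,
$(u,a)$ is admissible and attains the infimum.

\smallskip
\emph{Step 2: a competitor.}
Put $g=u/\max\{1,|u|\}$ and $h=u-g$. Both lie in $\ell^1\cap\ell^2$, and
\begin{equation}\label{eq:gh}
 |u|=|g|+|h|,\qquad |g|\le1,\qquad |g|=1\ \text{ where }h\ne0.
\end{equation}
We claim that the pair
\[
 u'=g+Qh=u-\Delta^{1/2}h,\qquad a'=a-|h|+|Qh|
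\]
is admissible. Indeed, $a'\ge|g|+|Qh|\ge|u'|$, and
$\norm{a'}_1\le\norm a_1$ by Lemma~\ref{lem:Q}. Now let $z\in F$. If
$h(x)\ne0$ for some $x\in S_z$, then $Na'(z)\ge|g(x)|=1$. Otherwise $h$
vanishes on $S_z$, so $Na'(z)\ge Na(z)$ and, by \eqref{eq:R},
\[
 \cR u'(z)=\cR u(z)-Dh(z)=\cR u(z).
\]
In either case $(u',a')$ satisfies the last inequality of \eqref{eq:adm}
at $z$.

\smallskip
\emph{Step 3: comparison.}
By \eqref{eq:gh} and minimality,
\[
 \norm g_2^2+2\norm h_1+\norm h_2^2
 =\norm u_2^2\le\norm{u'}_2^2
 \le\norm g_2^2+2\norm{Qh}_1+\norm{Qh}_2^2.
\]
Lemma~\ref{lem:Q} now forces $\Delta^{1/2}h=0$. Hence $\cR h=0$ by
\eqref{eq:R}, and
\[
 \norm{\cR u}_2^2=\norm{\cR g}_2^2\le\norm g_2^2\le\norm g_1
 \le\norm a_1\le\norm f_1.\qedhere
\]
\end{proof}

\section{Proofs of the endpoint estimates}\label{sec:proofs}

\subsection{The edge and vertex transforms}
For $a\ge0$, exchanging the order of summation gives
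\[
 \norm{Na}_1=\sum_{x\in V}a(x)\,\nu\{z:x\in S_z\}.
\]
For the edge gradient,
$\nu\{z:x\in S_z\}=\sum_{y\sim x}\mu_{xy}=m(x)$. For the vertex gradient,
$\nu\{z:x\in S_z\}=m(B(x,1))\le H_1m(x)$. Thus
Proposition~\ref{prop:weak} applies with $H=1$ and with $H=H_1$,
respectively. This proves the displayed inequalities of
Theorems~\ref{thm:edge} and~\ref{thm:vertex}.

\subsection{Endpoint extension and strong estimates}
Let $C=2\sqrt H$. For $z\in Z$ and $f\in\ell^1\cap\ell^2$, the weak-type
bound implies
\[
 \nu(\{z\})\,|\cR f(z)|\le C\norm f_1.
\]
Since $\ell^1\cap\ell^2$ is dense in $\ell^1$, each map $f\mapsto\cR f(z)$
has a unique continuous linear extension to $\ell^1$. This defines $\cR$ on
$\ell^1$, and real inputs still have real transforms. If $f_n\to f$ in
$\ell^1$ with $f_n\in\ell^1\cap\ell^2$, then $\cR f_n\to\cR f$ pointwise,
and Fatou's lemma gives
\[
 \nu\{|\cR f|>\lambda\}\le\liminf_{n\to\infty}\nu\{|\cR f_n|>\lambda\}
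 \le\frac C\lambda\norm f_1.
\]
Any bounded linear extension into $\ell^{1,\infty}$ is continuous in each
coordinate for the same reason, so it equals this one.

The operator $\cR$ is now defined on $\ell^1+\ell^2$, which contains
$\ell^p$ for $1<p<2$. The Marcinkiewicz interpolation theorem
\cite[Theorem~1.3.2]{Grafakos} states that a sublinear operator between
$\sigma$-finite measure spaces, of weak types $(1,1)$ and $(2,2)$, is
bounded on $L^p$ for $1<p<2$, with a bound depending only on $p$ and the
two weak-type constants. We apply it to $f\mapsto|\cR f|$, for which these
constants are at most $C$ and $1$. The case $p=2$ is part of \eqref{eq:R}.
This proves Theorems~\ref{thm:edge} and~\ref{thm:vertex}.\qed

\end{document}
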